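\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Wmin}{\mathcal{W}_{\min,n}}
\newcommand{\WI}{\mathcal{W}_n^{\mathrm{I}_1}}
\newcommand{\Wsb}{\mathcal{W}_n^{\mathrm{sb}}}
\newcommand{\Sec}[1]{\mathcal{S}_{n,#1}^{\mathrm{I}_1}}
\newcommand{\Hp}{H^{1,1}_{\mathrm{prim}}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\bg}{{\boldsymbol\gamma}}
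\newcommand{\bl}{{\boldsymbol\lambda}}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\Spec}{Spec}

\title[Mordell--Weil rank jumps via the Wronskian]
{Dense Mordell--Weil rank jumps on elliptic surfaces\\
via multiplication modulo the Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and $r\ge1$ satisfy $r(n-1)\le10n-2$. J.-Y.~Park proved that every simply-branched Jacobian elliptic surface of height $n$ over $\Pb^1_\Cb$ is a limit of surfaces with $r$ independent sections, with transverse period equations, smooth section moduli, and least canonical height tending to infinity. We give a short proof of the full statement. Restriction to the smooth fibres shows that the derivative of the period map is multiplication in $\Cb[z]/(\Theta)$, where $\Theta$ is the weighted Wronskian of the Weierstrass coefficients, a polynomial of degree $10n-2$. Transversality then amounts to the linear independence of $1,z,\ldots,z^{r(n-1)-1}$ modulo $\Theta$. The sections are constructed over a whole Hodge germ at once, so smoothness of their moduli follows from a bound on a tangent space. The proof needs no Schiffer variations and no obstruction theory.
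\end{abstract}

\maketitle

\section{Introduction}

A very general Jacobian elliptic surface of height $n\ge2$ over $\Pb^1_\Cb$ has no section besides the zero section. Each further section should impose $n-1$ conditions on the $10n-2$ moduli. Park \cite{Park} showed that, whenever this count allows it, an arbitrarily small deformation creates $r$ independent sections, and does so transversely. The purpose of this note is to derive his theorem directly from standard facts on elliptic surfaces and Hodge theory.

\medskip

The ground field is $\Cb$. Our surfaces are relatively minimal elliptic fibrations $f\colon S\to\Pb^1$ with a zero section $O$ and Faltings height $\chi(\cO_S)=n\ge2$. Isomorphisms respect the fibration and $O$, and may act on the base. The corresponding stack $\Wmin$ of minimal Weierstrass fibrations is a smooth Deligne--Mumford stack of dimension $10n-2$ \cite{PS}. It has open substacks
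\[
\Wsb\subset\WI\subset\Wmin .
\]
On $\WI$ all singular fibres have type $\mathrm I_1$. On the \emph{simply-branched} locus $\Wsb$, in addition, the differential of the classifying map $\varphi_S\colon\Pb^1\to\overline{\cM}_{1,1}$ has only simple zeros.

For $[S]\in\WI$, let $F$ be the class of a fibre and set $\Lambda=\langle F,O\rangle^\perp\subset H^2(S,\Zb)$. The \emph{Shioda class} $\gamma_P\in\Lambda$ of a section $P\in\MW(S/\Pb^1)$ is the orthogonal projection of $[P]$. With Park's normalization, the height pairing of $P$ and $Q$ is $-\frac12\gamma_P\cdot\gamma_Q$, and the canonical height is $\widehat h(P)=-\frac12\gamma_P^2$. Given positive integers $\mathbf d=(d_1,\ldots,d_r)$, we write $\Sec{\mathbf d}$ for the stack of tuples $(S,P_1,\ldots,P_r)$ with $[S]\in\WI$ and $\widehat h(P_i)=d_i$, and $\rho\colon\Sec{\mathbf d}\to\WI$ for the map that forgets the sections.

\medskip

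A \emph{marked chart} is an \'etale map $B\to\WI$ from a small ball in $\Cb^{10n-2}$, together with a flat identification of the cohomology lattices of the surfaces $S_t$, $t\in B$. Fix a holomorphic frame $\omega_0(t),\ldots,\omega_{n-2}(t)$ of the spaces $H^{2,0}(S_t)$. The period equations of a tuple $\bg=(\gamma_1,\ldots,\gamma_r)\in\Lambda_\Cb^r$ are the components of
\[
\Phi_\bg\colon B\longrightarrow\Cb^{r(n-1)},
\qquad
\Phi_\bg(t)=\bigl(\gamma_i\cdot\omega_j(t)\bigr)_{i,j}.
\]
A zero of $\Phi_\bg$ is \emph{transverse} if $d\Phi_\bg$ is surjective there. For $[S]\in\Wsb$, the following statement is \cite[Main Thm.~1.2 and Thm.~1.3]{Park}.

\begin{Mthm}\label{thm:main}
Let $n\ge2$ and $r\ge1$ satisfy $r(n-1)\le10n-2$. Let $[S]\in\WI$, and let $B$ be a marked chart with $S=S_{t_0}$. There are points $t_m\to t_0$ of $B$ such that the surfaces $S_m=S_{t_m}$ are pairwise non-isomorphic, lie in $\Wsb$ if $S$ does, and have independent sections $P_{1,m},\ldots,P_{r,m}$ for which the following hold.
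\begin{enumerate}[\normalfont(1)]
\item Each entry of the tuple $\bg_m$ of their Shioda classes is indivisible in $\Lambda$, and
\[
\lim_{m\to\infty}\ \min_{0\ne P\in\MW(S_m/\Pb^1)}\widehat h(P)=\infty .
\]
\item The point $t_m$ is a transverse zero of $\Phi_{\bg_m}$. In particular, the Hodge locus $\Phi_{\bg_m}^{-1}(0)$ is smooth of codimension $r(n-1)$ at $t_m$.
\item For $\mathbf d_m=(\widehat h(P_{i,m}))_i$, the stack $\Sec{\mathbf d_m}$ is smooth of dimension $10n-2-r(n-1)$ at $(S_m,P_{1,m},\ldots,P_{r,m})$. Over $B$, the map $\rho$ is an isomorphism from the germ at this tuple onto the germ $(\Phi_{\bg_m}^{-1}(0),t_m)$. The sections extend uniquely over a small connected representative of the latter germ, with constant height pairing matrix.
\end{enumerate}
\end{Mthm}

\begin{cor}\label{cor:density}
For $n$ and $r$ as above, the surfaces in $\Wsb$ of Mordell--Weil rank at least $r$ form an analytically dense subset of $\Wmin$.
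\end{cor}

Park's proof has three parts. The first produces real classes with transverse period equations. It rests on Shepherd-Barron's theory of Schiffer variations \cite{SB}, which supplies coordinates on $\Wsb$, rank-one period derivatives, and an orthogonal basis of primitive $(1,1)$-cohomology coming from meromorphic two-forms. The second passes from real to integral classes. The third studies sections as maps to fibre powers of $\overline{\cM}_{1,2}$, and compares their obstructions with period derivatives through the semiregularity theory of Buchweitz--Flenner \cite{BF}. We keep the second part, in a shortened form, and replace the other two.

In place of the first part, we discard the singular fibres and the fibre at infinity of $y^2=x^3+a(z)x+b(z)$. What remains is an elliptic curve $E$ over an affine base, and its relative tangent sequence shows that $H^1(E,T_E)$ contains the ring
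\[
R=\Cb[z]/(\Theta),\qquad \Theta=3ba'-2ab'.
\]
This ring has dimension $10n-2$, as do the tangent space to moduli and the primitive $(1,1)$-cohomology. Restriction to $E$ identifies both spaces with $R$, and turns the period derivative into multiplication by $1,z,\ldots,z^{n-2}$. A transverse tuple is obtained by cutting the list $1,z,z^2,\ldots$ into consecutive strings of length $n-1$. It plays no role whether the roots of $\Theta$ are simple.

In place of the third part, we observe that $\gamma+O$ is the class of a line bundle on the entire family over a smooth Hodge germ of $\gamma$. This bundle has degree one on each elliptic fibre, so it defines a family of sections. As the sections already exist over the germ, there are no obstructions left to compute.

\medskip

Several ingredients come from earlier work. The passage from one real class to a dense set of Hodge loci is Green's criterion; see \cite[\S5]{CHM} and \cite[Prop.~5.20]{VoisinII}. For $r=1$, density with large heights is due to Cox \cite{Cox}. Our use of Green's criterion for tuples, including the step from complex to real tuples, and our removal of classes of small height follow \cite[Lems.~3.7--3.8 and Thm.~3.10]{Park}. The link between the period derivative and the ramification of $\varphi_S$ goes back to Cox--Donagi \cite{CD}, and Shepherd-Barron \cite{SB} describes that derivative by line bundles on the ramification divisor. Thus Proposition~\ref{prop:multiplication} is known in substance. Relative tangent and cotangent sequences are also a classical tool in this subject, as in Saito's work on infinitesimal Torelli \cite{Saito}. Our contribution is the short derivation by restriction and a dimension count, the choice of tuple, and the direct treatment of section moduli. None of these works is used as an input to the proofs.

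For the dimensions of higher Noether--Lefschetz loci of elliptic surfaces, see Kloosterman \cite{Kloosterman}; for general density criteria based on monodromy and Ax--Schanuel, see Khelifa--Urbanik \cite{KU}. Park also proves separate results on surfaces of rank exactly $r$, which we do not revisit.

\subsection{Outline of the paper}

Section~\ref{sec:background} lists the standard facts that we use. In Section~\ref{sec:realization}, Subsection~\ref{subsec:ring} computes the period derivative, Subsection~\ref{subsec:classes} finds the integral classes, and Subsection~\ref{subsec:sections} turns them into sections and completes the proofs.

\section{Primitive classes and period equations}
\label{sec:background}

From now on $h=n-1$ and $N=10n-2$, and all surfaces belong to $\WI$.

\subsection{The surfaces and their sections}\label{subsec:surfaces}

References for the following facts are \cite{Miranda,Shioda}. The surface $S$ is a Weierstrass fibration
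\[
y^2=x^3+ax+b,
\]
where $a,b$ are binary forms of degrees $4n,6n$ and $\Delta=4a^3+27b^2$ is squarefree. In particular, $a$ and $b$ have no common zero. The fibres are integral plane cubics. For an affine coordinate $z$ on the base, the forms
\begin{equation}\label{eq:forms}
\omega_j=z^j\,\frac{dx\wedge dz}{y}\qquad(0\le j<h)
\end{equation}
are a basis of $H^{2,0}(S)$, and $\omega_0$ has no zero over the affine line.

The group $H^2(S,\Zb)$ is torsion-free and $h^{1,1}(S)=10n$. Hence
\[
\Hp(S)=H^{1,1}(S)\cap\Lambda_\Cb
\]
has dimension $N$. It is the complexification of its real part, on which the intersection form is negative definite by the Hodge index theorem.

Every section has normal bundle $\cO_{\Pb^1}(-n)$. The map $P\mapsto\gamma_P$ is a homomorphism from $\MW(S/\Pb^1)$ to $\Lambda\cap H^{1,1}(S)$. For $P\ne O$, the height $\widehat h(P)=n+P\cdot O$ is a positive integer, so this homomorphism is injective.

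A section of height $d>0$ satisfies $P\cdot F=1$ and $P\cdot O=d-n$, which fixes its Hilbert polynomial. \'Etale locally on $\WI$, the stack $\Sec{\mathbf d}$ is therefore an open subscheme of a fibre product of projective relative Hilbert schemes. So $\rho$ is representable and of finite type. Its base change to a marked chart is an analytic space which, by relative GAGA, represents holomorphic families of tuples of sections of heights $\mathbf d$.

\subsection{Derivatives of periods}\label{subsec:periods}

Let $B$ be a marked chart. A real class $\gamma\in\Lambda_\Rb$ has type $(1,1)$ on $S_t$ exactly when $\Phi_\gamma(t)=0$. The zeros of $\Phi_\bg$, and the rank of $d\Phi_\bg$ at a zero, are unchanged if we change the frame or multiply the $\gamma_i$ by non-zero scalars. If $\Phi_\bg$ has a transverse zero, then the $\gamma_i$ are linearly independent, since a relation among them gives one among the functions $\gamma_i\cdot\omega_0$.

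For $v\in T_tB$, let $\kappa_v\in H^1(S_t,T_{S_t})$ be the Kodaira--Spencer class. Contraction with a holomorphic two-form gives $\kappa_v\ctr\omega_j\in H^1(S_t,\Omega^1_{S_t})$. By Griffiths' formula \cite[Thm.~10.21]{VoisinI}, this is the derivative of $\omega_j$ along $v$, modulo $H^{2,0}(S_t)$. Consequently,
\begin{equation}\label{eq:griffiths}
\partial_v(\gamma\cdot\omega_j)=\gamma\cdot(\kappa_v\ctr\omega_j)
\qquad\text{for }\gamma\in H^{1,1}(S_t),
\end{equation}
where $\gamma$ is extended as a flat class. The periods of $F$ and $O$ vanish identically, so \eqref{eq:griffiths} shows that $\kappa_v\ctr\omega_j\in\Hp(S_t)$.

\section{Transverse realization and density of rank jumps}
\label{sec:realization}

Fix a marked chart $B$ and an integer $r\ge1$ with $rh\le N$.

\subsection{The Wronskian ring}\label{subsec:ring}

Let $t\in B$ and $S=S_t$. We view $a,b,\Delta$ as polynomials in $z$ and put
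\[
\theta(\alpha,\beta)=3b\alpha-2a\beta,
\qquad
\Theta=\theta(a',b').
\]
Expanding gives $27b\,\Theta=3a'\Delta-a\Delta'$. At a root of $\Delta$ we have $a\Delta'\ne0$, so $\Theta$ is non-zero and prime to $\Delta$. By Euler's identity, $2n\Theta$ is the dehomogenized Jacobian determinant of the binary forms $a$ and $b$, which is a form of degree $N$. Choose $z$ so that this form does not vanish at infinity. Then $\deg\Theta=N$. Set
\[
A=\Cb[z,\Delta^{-1}],
\qquad
R=A/(\Theta)=\Cb[z]/(\Theta),
\qquad
E=f^{-1}(\Spec A).
\]
Thus $\dim_\Cb R=N$, and the open subset $E\subset S$ is an elliptic curve over $A$. In this subsection coherent cohomology is algebraic; on $S$ it agrees with analytic cohomology.

The first step locates $R$ among the first-order deformations of the surface $E$.

\begin{lem}\label{lem:affine}
The $A$-module $H^1(E,T_E)$ contains $R$ as a submodule, in such a way that for all $\alpha,\beta\in A$ the deformation
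\begin{equation}\label{eq:deformation}
y^2=x^3+(a+\varepsilon\alpha)x+(b+\varepsilon\beta),
\qquad\varepsilon^2=0,
\end{equation}
of $E$ has Kodaira--Spencer class $\theta(\alpha,\beta)\bmod\Theta$.
\end{lem}

\begin{proof}
The $A$-module $M=H^1(E,T_{E/A})$ is invertible, and its fibres are the spaces $H^1(C,T_C)$ for the fibres $C$ of $E$. As a deformation of a curve over $A$, equation \eqref{eq:deformation} has a class $k(\alpha,\beta)\in M$. The map $k\colon A^2\to M$ is $A$-linear, being the pullback of the Kodaira--Spencer map of the family of all smooth Weierstrass cubics. It is surjective on each fibre, because every first-order deformation of an elliptic curve has a Weierstrass equation. So $k$ is surjective. Moreover $k(4a,6b)=0$, since that deformation is undone by rescaling $x$ and $y$ by $1+2\varepsilon$ and $1+3\varepsilon$.

As $a$ and $b$ are coprime, $\theta$ induces an isomorphism $A^2/A(4a,6b)\simeq A$. Hence $k$ factors through a surjection $A\to M$, which is an isomorphism because $M$ is invertible. We may therefore identify $M$ with $A$, and $k$ with $\theta$.

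The sequence $0\to T_{E/A}\to T_E\to\cO_E\,\partial_z\to0$ now gives an exact sequence of $A$-modules
\[
A\,\partial_z\longrightarrow M\longrightarrow H^1(E,T_E).
\]
The first arrow is the Kodaira--Spencer map of $E\to\Spec A$, so it sends $\partial_z$ to $k(a',b')=\Theta$. The second arrow thus embeds $A/(\Theta)$. It takes the class of a deformation over $A$ to the class of the underlying deformation of the surface, which proves the formula.
\end{proof}

Counting dimensions shows that no information is lost by restricting to $E$. We take a frame whose value at $t$ is the basis \eqref{eq:forms}.

\begin{prop}\label{prop:multiplication}
There are linear isomorphisms $T_tB\simeq R$ and $\Hp(S)\simeq R$ under which, for each $0\le j<h$, the map $v\mapsto\kappa_v\ctr\omega_j$ is multiplication by $z^j$.
\end{prop}

\begin{proof}
Contraction with $\omega_0$ identifies $T_E$ with $\Omega^1_E$. Restriction to $E$ therefore defines linear maps
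\[
\begin{aligned}
e&\colon T_tB\longrightarrow H^1(E,T_E),\qquad e(v)=\kappa_v|_E,\\
\pi&\colon\Hp(S)\longrightarrow H^1(E,\Omega^1_E)\simeq H^1(E,T_E).
\end{aligned}
\]
Since $\omega_j=z^j\omega_0$, they satisfy
\begin{equation}\label{eq:multiplication}
\pi(\kappa_v\ctr\omega_j)=z^je(v).
\end{equation}

Consider pairs of polynomials $(\alpha,\beta)$ of degrees at most $4n$ and $6n$. For such a pair, \eqref{eq:deformation} deforms the whole fibration $S$. It thus defines a vector $v\in T_tB$, and $e(v)=\theta(\alpha,\beta)\bmod\Theta$ by Lemma~\ref{lem:affine}. These pairs form a space of dimension $10n+2$. On it, the kernel of $\theta$ is the line spanned by $(4a,6b)$, because the binary forms $a,b$ are coprime. Hence $\theta$ maps this space onto the polynomials of degree at most $10n$.

It follows that the image of $e$ contains $R$. By \eqref{eq:multiplication} with $j=0$, so does the image of $\pi$. But $T_tB$, $\Hp(S)$ and $R$ all have dimension $N$, so $e$ and $\pi$ are isomorphisms onto $R$.
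\end{proof}

Both infinitesimal statements that we need can be read off in $R$.

\begin{cor}\label{cor:transverse}
Let $t\in B$.
\begin{enumerate}[\normalfont(a)]
\item If $0\ne\gamma\in\Hp(S_t)$, then $d\Phi_\gamma\ne0$ at $t$.
\item There is a real tuple $\bl\in\Lambda_\Rb^r$ such that $t$ is a transverse zero of $\Phi_\bl$.
\end{enumerate}
\end{cor}

\begin{proof}
The intersection form on $\Hp(S_t)\simeq R$ is non-degenerate, so classes $\gamma\in\Hp(S_t)$ correspond bijectively to linear forms $\ell$ on $R$. By \eqref{eq:griffiths} and Proposition~\ref{prop:multiplication}, the differential of $\gamma\cdot\omega_j$ at $t$ is
\[
R\longrightarrow\Cb,\qquad q\longmapsto\ell(z^jq).
\]
Taking $j=0$ proves (a).

For $0\le k<N$, let $\tau_k(q)$ be the coefficient of $z^{N-1}$ in the remainder of $z^kq$ on division by $\Theta$. We have $\tau_k(z^l)=0$ for $k+l<N-1$, and $\tau_k(z^l)=1$ for $k+l=N-1$. So $\tau_0,\ldots,\tau_{N-1}$ are linearly independent. For $1\le i\le r$, let $\lambda_i$ be the class corresponding to $\tau_{(i-1)h}$. The differential of $\lambda_i\cdot\omega_j$ is then $\tau_{(i-1)h+j}$. As $i$ and $j$ vary we obtain $\tau_0,\ldots,\tau_{rh-1}$, which are independent because $rh\le N$.

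Some $rh\times rh$ minor of $d\Phi_\bl$ at $t$ is therefore a non-zero polynomial in $\bl\in\Hp(S_t)^r$. It cannot vanish at every real point of this space, and (b) follows.
\end{proof}

\subsection{Integral classes and section heights}\label{subsec:classes}

Transverse zeros survive a small change of the tuple. This allows us to make the tuple integral, after first removing the surfaces that have a section of small height.

\begin{prop}\label{prop:integral}
Let $U\subset B$ be open and non-empty, and let $H\ge0$. There are indivisible classes $\gamma_1,\ldots,\gamma_r\in\Lambda$ and a transverse zero $t\in U$ of $\Phi_\bg$ such that every non-zero section of $S_t$ has height greater than $H$.
\end{prop}

\begin{proof}
We may assume that $U$ has compact closure in $B$. Fix a norm on $\Lambda_\Rb$. The pairs $(t,\gamma)\in\overline U\times\Lambda_\Rb$ with $\|\gamma\|=1$ and $\Phi_\gamma(t)=0$ form a compact set, on which $-\gamma^2$ is positive. Hence there is $c>0$ such that $-\gamma^2\ge c\|\gamma\|^2$ whenever $\gamma$ is real and $\Phi_\gamma$ has a zero in $U$. In particular, only finitely many non-zero $\gamma\in\Lambda$ with $-\gamma^2\le2H$ have type $(1,1)$ somewhere in $U$. By Corollary~\ref{cor:transverse}(a), their loci $\Phi_\gamma^{-1}(0)$ are closed and nowhere dense. Removing them leaves a non-empty open set $U'\subset U$ over which all non-zero sections have height greater than $H$.

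Choose a point of $U'$ and a real tuple $\bl$ for it as in Corollary~\ref{cor:transverse}(b). By the implicit function theorem, $\Phi_\bg$ has a transverse zero in $U'$ for every $\bg$ sufficiently close to $\bl$. Take such a $\bg$ in $\Lambda_\Qb^r$. Its entries are non-zero, and we rescale each to an indivisible vector of $\Lambda$.
\end{proof}

\subsection{Sections over a Hodge germ and their moduli}\label{subsec:sections}

The next proposition produces the sections and determines their moduli. Its first part is the usual proof of the Lefschetz $(1,1)$-theorem, carried out in a family and followed by Riemann--Roch on the fibres.

\begin{prop}\label{prop:sections}
Let $\bg\in\Lambda^r$, let $t$ be a transverse zero of $\Phi_\bg$, and let $Z$ be a small neighbourhood of $t$ in $\Phi_\bg^{-1}(0)$, isomorphic to a polydisc of dimension $N-rh$.
\begin{enumerate}[\normalfont(a)]
\item For each $i$, there is a holomorphic family of sections $P_i(s)\in\MW(S_s/\Pb^1)$, $s\in Z$, with Shioda class $\gamma_i$. It is the only family over $Z$ extending $P_i(t)$. The sections $P_1(s),\ldots,P_r(s)$ are independent, and their height pairing matrix is constant.
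\item Put $d_i=-\frac12\gamma_i^2$ and $\Sigma=\Sec{\mathbf d}\times_{\WI}B$. Then $\rho$ maps the germ of $\Sigma$ at $(t,P_1(t),\ldots,P_r(t))$ isomorphically onto $(Z,t)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $p\colon X\to Z$ be the family of surfaces, with its elliptic fibration $f\colon X\to\Pb^1\times Z$. Since $Z$ is contractible and Stein,
\[
H^2(X,\Zb)=H^2(S_t,\Zb),
\qquad
H^2(X,\cO_X)=H^0(Z,R^2p_*\cO_X).
\]
Here $R^2p_*\cO_X$ is a vector bundle with fibres $H^{0,2}(S_s)$. The class $\gamma_i+O$ has type $(1,1)$ on every $S_s$, so its image in $H^2(X,\cO_X)$ is zero. By the exponential sequence, it is the first Chern class of a line bundle $L$ on $X$.

On each fibre of $f$, the bundle $L$ has degree $(\gamma_i+O)\cdot F=1$. A line bundle of degree one on an integral plane cubic has $h^0=1$ and $h^1=0$. Its non-zero section vanishes on a Cartier divisor of length one, that is, simply at one smooth point. By cohomology and base change, $f_*L$ is a line bundle, and the zero divisor $P_i$ of the evaluation map $f^*f_*L\to L$ meets each fibre of $f$ transversely at one smooth point. So $P_i$ is a holomorphic section of $f$. On $S_s$ its class is $\gamma_i+O$ plus a multiple of $F$, and hence its Shioda class is $\gamma_i$.

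In any family over $Z$ extending $P_i(t)$, the Shioda class is constant. Uniqueness therefore follows from the injectivity of $P\mapsto\gamma_P$. The sections are independent because the $\gamma_i$ are, and their height pairing matrix is $(-\frac12\gamma_i\cdot\gamma_k)_{i,k}$.

\smallskip

(b) The families in (a) define a holomorphic map $\sigma\colon Z\to\Sigma$ such that $\rho\circ\sigma$ is the inclusion of $Z$ in $B$. We claim that $d\rho$ embeds the Zariski tangent space $T_{\sigma(t)}\Sigma$ in $T_tZ$.

An element of $T_{\sigma(t)}\Sigma$ is a vector $v\in T_tB$ together with a lift of each curve $C_i=P_i(t)$ to the first-order deformation of $S_t$ given by $v$. The lifts are determined by $v$, because $H^0(N_{C_i/S_t})=H^0(\cO_{\Pb^1}(-n))=0$. Fix $i$, and choose local trivializations of the deformation which also trivialize the lift of the smooth curve $C_i$. They represent $\kappa_v$ by a cocycle of vector fields tangent to $C_i$. The contraction of a two-form with such a field pulls back to zero on $C_i$, so $[C_i]\cdot(\kappa_v\ctr\omega_j)=0$. As $\kappa_v\ctr\omega_j$ is orthogonal to $F$ and $O$, we get $\gamma_i\cdot(\kappa_v\ctr\omega_j)=0$ for all $i,j$. By \eqref{eq:griffiths}, $v\in\ker d\Phi_\bg=T_tZ$, proving the claim.

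Near $\sigma(t)$, the space $\Sigma$ is a closed analytic subspace of a manifold $Y$ with $\dim Y=\dim T_{\sigma(t)}\Sigma\le\dim Z$. The composite $Z\to\Sigma\subset Y$ is an immersion at $t$, hence a local isomorphism. The ideal of $\Sigma$ in $Y$ pulls back to zero on $Z$, so it is zero near $\sigma(t)$. Thus $\sigma$ is an isomorphism of germs, with inverse $\rho$.
\end{proof}

It remains to choose a sequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U_1\supset U_2\supset\cdots$ be a basis of open neighbourhoods of $t_0$ in $B$, taken over the open substack $\Wsb$ if $[S]\in\Wsb$. Put $\mu_0=0$. Given $\mu_{m-1}$, apply Proposition~\ref{prop:integral} with $U=U_m$ and $H=\mu_{m-1}$ to obtain $t_m$ and $\bg_m$. Proposition~\ref{prop:sections}(a) gives independent sections $P_{1,m},\ldots,P_{r,m}$ of $S_m$ with these Shioda classes. Let $\mu_m$ be the least height of a non-zero section of $S_m$.

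We have $t_m\to t_0$, and the $\mu_m$ are strictly increasing integers. They therefore tend to infinity, and no two of the $S_m$ are isomorphic. This gives (1) and (2). Assertion (3) follows from Proposition~\ref{prop:sections}, since $\Sigma$ is \'etale over $\Sec{\mathbf d_m}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
By the theorem, it suffices to show that $\Wsb$ is analytically dense in $\Wmin$. The classifying map is $[a:b]$, with values in the weighted projective stack $\overline{\cM}_{1,1}=\mathcal P(4,6)$. By the Euler sequence, $\theta$ identifies $\varphi_S^*T_{\overline{\cM}_{1,1}}$ with $\cO_{\Pb^1}(10n)$, and $d\varphi_S$ with $\Theta\,dz$. So $\Wsb$ is defined in the vector space of pairs $(a,b)$ by two Zariski open conditions: $\Delta$ and $\Theta$ are squarefree as binary forms. We need only check that each can be satisfied.

The first holds for $a=z^{4n}$ and $b=1$. For the second, fix a squarefree form $a$ and vary $b$. At any point, $(a,a')\ne(0,0)$, while the values of $(b,b')$ are arbitrary. The forms $\Theta$ thus make up a linear system without base points, whose general member is reduced by Bertini's theorem.
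\end{proof}

\begin{rmk}
On $\Wsb$, evaluation at the roots of $\Theta$ gives $R\simeq\Cb^N$. By Proposition~\ref{prop:multiplication}, the period derivative along the idempotent supported at a root has rank one, and its kernel consists of the two-forms vanishing on the fibre over that root. This recovers the rank-one directions of \cite{SB} from which Park's argument starts.
\end{rmk}

\end{document}
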